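\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Chow}{Chow}
\newcommand\Q{\mathbb Q}
\newcommand\CC{\mathbb C}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}

\begin{document}

\title{Holomorphic reduction maps for nef line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BCE02}, Bauer, Campana, Eckl, Kebekus, Peternell, Rams, Szemberg and Wotzlaw proved an assertion of Tsuji \cite{Ts00}: a nef line bundle $L$ on a normal complex projective variety $X$ has an almost holomorphic ``reduction map'' $f: X\dashrightarrow Y$. Among the curves through a very general point, it contracts exactly those on which $L$ has degree zero. In \cite[\S2.4]{BCE02} they asked when $f$ can be made holomorphic and whether this can fail. They expected it to be possible when $X$ is smooth and $L=-K_X$. Bauer and Peternell \cite[Theorem~2.1]{BP04} confirmed this expectation for threefolds. For arbitrary $L$, Lehmann \cite{Le15} and Lazi\'c--Peternell \cite{LP20} showed that $L$ is numerically a pull-back from $Y$ once $X$ and $Y$ have been blown up.

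This note answers these questions in all dimensions. We first show that, if $aL-K_X$ is nef for some $a>0$, a modification of $X$ in codimension at least two makes $f$ holomorphic and makes $L$ descend numerically (Theorem~\ref{thm:small}). For $L=-K_X$ on a manifold, no modification is needed when $\dim Y\le 2$, whatever the dimension of $X$ (Theorem~\ref{thm:two}). This contains the holomorphicity theorem of Bauer and Peternell.

Both results are sharp. The expectation of \cite{BCE02} is false for a smooth rational fourfold (Theorem~\ref{thm:four}), and hence for all dimensions with $3\le\dim Y<\dim X$. Without the hypothesis on $aL-K_X$, there is a smooth threefold whose reduction map does not become holomorphic on any small modification (Theorem~\ref{thm:three}).

\section{A holomorphic reduction map}

The first aim of this section is the following refinement of \cite[Theorem~2.1]{BCE02}.

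\begin{theorem}\label{thm:small}
Let $(X,\Delta)$ be a $\Q$-factorial projective klt pair. Let $L$ be a nef line bundle such that $aL-(K_X+\Delta)$ is nef for some rational $a>0$. Then there are a $\Q$-factorial small modification $X'$ of $X$, a surjective morphism $f':X'\to Y$ with connected fibers onto a normal $\Q$-factorial projective variety, and a nef $\Q$-divisor $L_Y$ on $Y$ such that
\begin{enumerate}
\item the composition $X\dashrightarrow Y$ is a reduction map of $L$;
\item the pull-backs of $L$ and $f'^*L_Y$ to a common resolution of $X$ and $X'$ are numerically equivalent;
\item $L_Y\cdot C>0$ for every curve $C$ through a very general point of $Y$.
\end{enumerate}
\end{theorem}

The theorem applies, for instance, to every nef line bundle on a projective manifold with nef anticanonical bundle. When $K_X+\Delta$ is pseudo-effective, the preprint \cite{Op26} asserts that $L$ is even numerically semiample; we do not use this. Without pseudo-effectivity, numerical semiampleness already fails on surfaces, and Theorem~\ref{thm:four} shows that one cannot always take $X'=X$. The idea of combining reduction maps with canonical bundle formulas and the minimal model program goes back to Ambro \cite{Am05} and Gongyo--Lehmann \cite{GL13}.

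We fix the terminology. Varieties are complex, and boundaries have rational coefficients.

\begin{definition}
A dominant rational map $f:X\dashrightarrow Y$ of normal projective varieties is almost holomorphic if it restricts to a proper morphism between non-empty open subsets. It is a reduction map of a nef $\Q$-Cartier divisor $L$ if moreover its general fibers are connected, $L$ is numerically trivial on them, and $L\cdot C>0$ for every curve $C$ through a very general point which is not contracted by $f$. The nef dimension is $n(L)=\dim Y$.
\end{definition}

By \cite[Theorem~2.1]{BCE02}, a reduction map exists and is unique up to birational equivalence of $Y$.

\begin{definition}
A small modification of $X$ is a normal projective variety $X'$ with a birational map $X\dashrightarrow X'$ which is an isomorphism in codimension one.
\end{definition}

\subsection{Construction of the small modification}

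\subsubsection{A criterion for contractibility}

Let $N_\sigma(D)$ be the negative part of the divisorial Zariski decomposition of a pseudo-effective divisor $D$ on a projective manifold \cite[Chapter~III]{Na04}. We use two of its properties.
\begin{itemize}
\item[(N1)] If $P$ is nef and $E\ge0$, then $N_\sigma(P+E)\le E$. If $0\le E\le N_\sigma(D)$, then $N_\sigma(D-E)=N_\sigma(D)-E$ \cite[III.1.8]{Na04}.
\item[(N2)] Let $q:W\to Y$ be a surjective morphism with connected fibers from a projective manifold to a normal projective variety. Let $E\ge 0$ be vertical, and suppose that each prime divisor of $Y$ is dominated by a prime divisor not contained in $\Supp E$. Then $E\le N_\sigma(q^*D+E)$ for every pseudo-effective $\Q$-Cartier divisor $D$ on $Y$ \cite[Lemma~2.16]{GL13}.
\end{itemize}
Note that (N2) applies to exceptional divisors of birational morphisms. The next proposition follows an argument of Birkar and Hu \cite{BH14}.

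\begin{proposition}\label{prop:contract}
Let $(Z,B)$ be a klt pair with $Z$ a projective manifold. Let $M$ and $P$ be nef $\Q$-divisors and $E$ an effective $\Q$-divisor such that
$$
K_Z+B+M\equiv P+E,\qquad N_\sigma(kP+E)=E\quad\text{for all }k\ge1 .
$$
Then there is a sequence $Z\dashrightarrow Z'$ of flips and divisorial contractions of $P$-trivial extremal rays which contracts exactly the components of $E$. The strict transform of $P$ on the $\Q$-factorial variety $Z'$ is nef and has the same pull-back as $P$ to a common resolution.
\end{proposition}

\begin{proof}
Let $rP$ be Cartier and fix $k>1+2r\dim Z$. For $H$ ample and $t>0$ small and rational, $N_\sigma(kP+E+tH)$ has the same support as $E$. Choose klt boundaries
$$
B'\sim_\Q B+M+tH,\qquad B''\sim_\Q B+M+tH+(k-1)P.
$$
By \cite[Corollary~1.4.2]{BCHM10}, a $(K_Z+B'')$-minimal model program with scaling ends with a minimal model $Z'$. It contracts exactly the components of $N_\sigma(K_Z+B'')$, that is, those of $E$.

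Suppose that at some stage $B'$ is still klt and $rP$ is still nef and Cartier. The next extremal ray is then $(K+B')$-negative. By \cite{Ka91} it contains a curve $C$ with $(K+B')\cdot C\ge-2\dim Z$. Hence $(k-1)P\cdot C<2\dim Z$, and $P\cdot C=0$. By the contraction theorem $rP$ descends, so both properties persist.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:small}}

We may replace $L$ by $aL$, so that $M=L-(K_X+\Delta)$ is nef, and we may assume $n(L)>0$. Let $f:X\dashrightarrow Y$ be a reduction map, and let $p:W\to X$, $q:W\to Y$ be its normalized graph. By \cite[Lemma~3.1]{LP20}, a nef divisor which is numerically trivial on the general fiber of a fibration descends numerically after a birational base change. So we can choose $Y$ smooth, with
$$
p^*L\equiv q^*L_Y
$$
for a nef $\Q$-divisor $L_Y$. By flattening, we can also assume that every prime divisor of $X$ dominates either $Y$ or a divisor of $Y$. Both properties persist when $Y$ is blown up.

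\subsubsection*{Claim 1}
After a birational contraction of $Y$ under which $L_Y$ descends, $Y$ is $\Q$-factorial and each of its prime divisors is dominated by a prime divisor of $X$.

\subsubsection*{Proof of claim 1}
Write $K_W+\Delta_W=p^*(K_X+\Delta)$. The sub-pair $(W,\Delta_W)$ is sub-klt. As $f$ is almost holomorphic, $\Delta_W$ is effective over the generic point of $Y$. The divisor $q^*L_Y-(K_W+\Delta_W)\equiv p^*M$ is nef.

In this situation, Filipazzi's canonical bundle formula \cite[Theorem~1.4]{Fi20} says the following. For a prime divisor $\Gamma\subset Y$, let $t_\Gamma>0$ be the log canonical threshold of $q^*\Gamma$ with respect to $(W,\Delta_W)$ over the generic point of $\Gamma$. Put $B=\sum(1-t_\Gamma)\Gamma$. If $Y$ is a sufficiently high model, then
$$
M_Y=L_Y-K_Y-B
$$
is nef, and its formation commutes with pull-back to higher models. We may thus assume that $M_Y$ is nef and that $B$ has simple normal crossing support.

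Let $\Sigma$ be the sum of the finitely many prime divisors of $Y$ which are not dominated by a prime divisor of $X$. If $\Gamma\not\subset\Sigma$, then $t_\Gamma\le1$. So in the decomposition $B=B^+-B^-$ into positive and negative parts, $B^-$ is supported in $\Sigma$. For small $\eta>0$, the pair $(Y,B^++\eta\Sigma)$ is klt, the divisor $E_Y=B^-+\eta\Sigma$ has support $\Sigma$, and
$$
K_Y+(B^++\eta\Sigma)+M_Y=L_Y+E_Y .
$$
Replace $W$ by a resolution. By our choice of $Y$, the divisor $q^*E_Y$ is $p$-exceptional. Hence $N_\sigma(q^*(kL_Y+E_Y))=q^*E_Y$ by (N1) and (N2). Along a prime divisor of $W$ which dominates a divisor of $Y$, the definition of $N_\sigma$ gives $N_\sigma(q^*D)\le q^*N_\sigma(D)$. Therefore $N_\sigma(kL_Y+E_Y)=E_Y$, and Proposition~\ref{prop:contract} contracts exactly $\Sigma$. \qed

\medskip
Take $Y$ as in Claim~1. Now let $p:W\to X$ be a log resolution of $(X,\Delta)$ with a morphism $q:W\to Y$. Write
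$$
K_W+B_W=p^*(K_X+\Delta)+E,
$$
where $(W,B_W)$ is klt and $E\ge0$ is supported on exactly the $p$-exceptional divisors. Let $A$ be ample on $Y$ and put $P=q^*(L_Y+A)$. Then
$$
K_W+B_W+(p^*M+q^*A)\equiv P+E .
$$

\subsubsection*{Claim 2}
We have $N_\sigma(kP+E)=E$ for all $k\ge1$.

\subsubsection*{Proof of claim 2}
Split $E=E^h+E^v$ into its horizontal and vertical parts. A very general fiber $W_y$ maps birationally onto a normal fiber of $f$, and $E|_{W_y}$ is exceptional for this map. So the restriction of $kP+E$ to $W_y$ has negative part $E|_{W_y}$. Restricting effective divisors to $W_y$, we obtain $E^h\le N_\sigma(kP+E)$. By Claim~1, (N2) applies to $E^v$ and $q$. Together with (N1) this gives
$$
N_\sigma(kP+E)=E^h+N_\sigma(kP+E^v)=E,
$$
as claimed. \qed

\medskip
Proposition~\ref{prop:contract} now gives a map $W\dashrightarrow X'$ which contracts exactly the $p$-exceptional divisors. Thus $X'$ is a $\Q$-factorial small modification of $X$. All steps are $P$-trivial and $L_Y+A$ is ample, so they take place over $Y$. We obtain a morphism $f':X'\to Y$ satisfying (1) and (2). Assertion (3) follows by lifting $C$ to a curve through a very general point of $X$. \qed

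\subsection{The reduction map of the anticanonical bundle}

We turn to cases in which $X$ need not be modified.

\begin{theorem}\label{thm:two}
Let $X$ be a projective manifold with $-K_X$ nef. If $n(-K_X)\le2$ or $n(-K_X)=\dim X$, then $-K_X$ has a holomorphic reduction map.
\end{theorem}

\subsubsection{The case where $n(L)\le1$ or $n(L)=\dim X$}\label{sec:easy}

These cases are known for every nef $L$, see \cite[\S2.4]{BCE02}. For $n(L)=0$ and $n(L)=\dim X$ one takes the constant map and the identity. An almost holomorphic map to a curve is holomorphic, since a point of indeterminacy would lie in the closure of every general fiber.

\subsubsection{The case where $n(-K_X)=2<\dim X$}

Apply Theorem~\ref{thm:small} to $L=-K_X$. By the negativity lemma, $X\dashrightarrow X'$ is crepant, so $X'$ is terminal. The general fiber of $f'$ has torsion canonical class. Hence $K_{X'}$ is $\Q$-linearly equivalent to a vertical divisor which is numerically trivial over $Y$. As $Y$ is $\Q$-factorial, Zariski's lemma and the negativity lemma show that this divisor is a pull-back. We may therefore assume $K_{X'}\sim_\Q-f'^*L_Y$.

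We use two results of Ambro on such fibrations.
\begin{itemize}
\item[(A1)] There is a klt pair $(Y,\Delta_Y)$ with $K_Y+\Delta_Y\sim_\Q-L_Y$ \cite[Theorem~0.2]{Am05}.
\item[(A2)] We have $-L_Y\sim_\Q K_Y+B+J_Y$, where $B\ge0$ is the discriminant and $J_Y$ is the push-forward of the nef moduli divisor $J$ on a higher model of $Y$. There is a generically finite cover of that model with a surjection onto a variety $Y^!$, such that the family is generically pulled back from $Y^!$ and $J$ becomes the pull-back of a nef and big divisor on $Y^!$ \cite[Theorem~3.3]{Am05}.
\end{itemize}
The divisors $B$ and $J$ are the same for all crepant models over $Y$. So in (A2) we may use the graph of $f:X\dashrightarrow Y$, whose general fibers are those of $f$.

By (A1) and the contraction theorem, a curve $\Gamma\subset Y$ with $\Gamma^2<0$ and $L_Y\cdot\Gamma=0$ can be contracted, and $L_Y$ descends. We may thus assume that there is no such curve.

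If $f$ is now a morphism, we are done. Otherwise, resolve $f$ by blowing up smooth centers. The fibers of this resolution are rationally chain connected, and one of them is not contracted in $Y$. This yields a \emph{rational} curve $D\subset Y$ with $L_Y\cdot D=0$. As $D^2\ge0$, the Hodge Index Theorem shows that $L_Y^2=0$ and that $D$ is numerically proportional to $L_Y$.

\subsubsection*{Claim 1}
We have $K_Y\cdot L_Y=0$, and $f$ becomes generically a product after a generically finite base change.

\subsubsection*{Proof of claim 1}
By (A1), $K_Y\cdot L_Y\le0$. If the inequality were strict, Riemann--Roch on a resolution would give a multiple of $L_Y$ with a moving part. This moving part would be $L_Y$-trivial, contradicting $n(L_Y)=2$.

Now $J_Y\cdot L_Y=-B\cdot L_Y\le0$. By the Hodge Index Theorem, $J$ is numerically a multiple of the pull-back of $L_Y$. So $\dim Y^!=2$ would give $L_Y^2>0$, and $\dim Y^!=1$ would give $n(L_Y)=1$. Hence $Y^!$ is a point. \qed

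\medskip
Let $F$ be the general fiber of $f$, and let $H$ be ample on $X$. Since $K_F\equiv0$, the group $\Aut(F,H|_F)$ is finite and $\Aut^0(F)$ is an abelian variety of dimension $h^1(\cO_F)$. So $\Aut^0(F)$ acts transitively on the component of $\Pic(F)$ containing $H|_F$, and the general fibers are isomorphic as polarized manifolds. Over an open subset of $Y$, the polarized isomorphisms with $F$ form a torsor under $\Aut(F,H|_F)$.

Take a connected component of this torsor and compactify it equivariantly. We obtain a smooth projective surface $S$, a morphism $\nu:S\to Y$ and a finite group $G$, acting \emph{faithfully on both $S$ and $F$}, such that $f$ is birationally equivalent to
$$
(S\times F)/G\to S/G .
$$
Put $V=S\times F$ and $L_S=\nu^*L_Y$. Let $\mu:\hat V\to V$ be a sequence of equivariant blow-ups with smooth centers such that the induced map $h:\hat V\to X$ is a morphism.

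The difference of the ramification divisors of $h$ and $\mu$ is numerically the pull-back of $K_S+L_S$. By the negativity lemma it is the pull-back of its image on $V$. That image is effective and numerically trivial on $F$, so it has the form $R\times F$. Thus $R$ is an effective $G$-invariant divisor on $S$, and
\begin{equation}\label{eq:can}
h^*\omega_X=\mu^*\bigl(\omega_V(-R\times F)\bigr),\qquad K_S-R\equiv-L_S .
\end{equation}
The first formula is an equality of sheaves of meromorphic forms.

Let $E\subset X$ be a prime divisor and $\hat E\subset\hat V$ a prime divisor mapping onto it. Let $e$ be the ramification index, which is the order of the inertia group of $\hat E$ in $G$. If $A(\hat E)$ denotes the log discrepancy of $\hat E$ over $V$, then \eqref{eq:can} gives
\begin{equation}\label{eq:disc}
e=A(\hat E)+\ord_{\hat E}(R\times F).
\end{equation}

\subsubsection*{Claim 2}
We have $K_S\cdot L_S=0$. Every curve in $S$ which is fixed pointwise by some $g\ne1$ is $L_S$-trivial.

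\subsubsection*{Proof of claim 2}
Let $C\subset S$ be a curve with $L_S\cdot C>0$. Let $m_C$ be the ramification index of $\nu$ along $C$, and $r_C$ the multiplicity of $C$ in $R$. Since $f'$ is a morphism, the curve $\nu(C)$ is dominated by a prime divisor $E$ of $X$, say with multiplicity $k$. Choose $\hat E$ above $E$ and dominating $C$, and put $v=\ord_{\hat E}(C\times F)$. Then $A(\hat E)\ge v$, with equality only for $\hat E=C\times F$. By \eqref{eq:disc},
$$
m_Cv=ek\ge e\ge(1+r_C)v .
$$
So $r_C\le m_C-1$. If equality holds, then $k=1$ and $\hat E=C\times F$. In that case $e=1$, because $G$ acts faithfully on $F$, and hence $m_C=1$.

By \eqref{eq:can}, the ramification formula for $\nu$ and Claim~1,
$$
\sum_C r_C\,L_S\cdot C=K_S\cdot L_S=\sum_C(m_C-1)\,L_S\cdot C .
$$
So equality holds for every $C$ with $L_S\cdot C>0$, and the claim follows. \qed

\medskip
Two distinct $L_S$-trivial $(-1)$-curves are disjoint. Otherwise their sum would be proportional to $L_S$, contrary to $K_S\cdot L_S=0$. So we can contract all such curves equivariantly, and repeat this until none is left. We keep the name $S$ for the result. It need not map to $Y$, but $L_S$ descends, and \eqref{eq:can}, \eqref{eq:disc} and Claim~2 remain valid.

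Some component $C_0$ of $\nu^*D$ survives the contractions, because $\nu^*D$ is proportional to $L_S$. This curve is $L_S$-trivial. Its image in $S/G$ is rational, since it is birational to $D$ or exceptional over the klt surface $Y$.

As $n(L_S)=2$, the divisor $L_S$ is now positive on all $K_S$-negative extremal rays. Hence $K_S+kL_S$ is nef for large $k$, and $K_S^2\ge0$. By the Hodge Index Theorem, $K_S\equiv-bL_S$ for some $b$. If $b\le0$, the classification of surfaces gives an elliptic fibration with $L_S$-trivial fibers, which is impossible. Thus $-K_S$ is nef, $K_S^2=0$ and $n(-K_S)=2$. In particular, $S$ is rational or a $\PP^1$-bundle over an elliptic curve.

\subsubsection*{Claim 3}
If $g\in G$ fixes $(s,x)\in S\times F$, then $g$ has determinant $1$ on $T_xF$.

\subsubsection*{Proof of claim 3}
Let $g\ne1$. A fixed point of $g$ lifts to a fixed point under each equivariant blow-up with smooth center, and $h$ is $G$-invariant. By \eqref{eq:can}, $g$ therefore acts trivially on the fiber of $\omega_V(-R\times F)$ at every fixed point.

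Keep $x$ fixed and put $\mathcal M=\omega_S(-R)$. Then $g$ acts by one and the same scalar $\zeta$ on the fibers of $\mathcal M$ at \emph{all} its fixed points in $S$. We have to show $\zeta=1$.

Suppose that $S$ is rational. The divisor $R$ is numerically a multiple of $L_S$, so it has no moving part and $h^0(R)=1$. Moreover $h^2(R)=0$ and $\chi(R)=1$. By Serre duality, the only non-zero cohomology group of $\mathcal M$ is $H^2(\mathcal M)=H^0(\cO_S(R))^*$, and $g$ acts trivially on it. So $g$ has holomorphic Lefschetz number $1$ both for $\mathcal M$ and for $\cO_S$. By Claim~2, $\mathcal M$ has degree zero on the fixed curves of $g$. In the holomorphic Lefschetz formula \cite[\S4]{AS68}, each local term for $\mathcal M$ is therefore $\zeta$ times the corresponding term for $\cO_S$. Hence $\zeta=1$.

Suppose next that $S=\PP(\mathcal E)$ over an elliptic curve $\CC/\Lambda$. As $-K_S$ is nef, $\mathcal E$ is semistable. As $n(-K_S)=2$, Atiyah's classification leaves two cases up to a twist: $\mathcal E=\cO\oplus N$ with $N$ non-torsion of degree zero, and the non-split extension of $\cO$ by $\cO$.

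In the first case, the only $L_S$-trivial curves are the two sections given by the splitting. The stabilizer of such a section preserves its non-torsion normal bundle, so it acts on the section by translations. The image of the section in $S/G$ is then elliptic, contrary to the existence of $C_0$.

In the second case $-K_S\sim2\sigma$ for a section $\sigma$, and $S\setminus\sigma$ is Serre's Stein surface
$$
\CC^2/\Lambda,\qquad (z,w)\sim(z+\lambda,w+\bar\lambda).
$$
So $\sigma$ is the only $L_S$-trivial curve. It is $G$-invariant and contains $\Supp R$. The form $dz\wedge dw$ spans $H^0(K_S+2\sigma)$. Its class in $H^2(S\setminus\sigma,\CC)=H^2(\CC/\Lambda,\CC)$ is non-zero, as one sees on the torus $w=\bar z$. Since $g$ acts trivially on this group, it preserves $dz\wedge dw$. Finally, $g$ acts with finite order on the affine part of the ruling through $s$, so it has a fixed point outside $\sigma$. There $dz\wedge dw$ generates $\mathcal M$. Hence $\zeta=1$. \qed

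\subsubsection*{Claim 4}
The general fibers of $f$ are leaves of a regular foliation on $X$.

\subsubsection*{Proof of claim 4}
Let $E$, $\hat E$ and $e$ be as in \eqref{eq:disc}, and suppose $e>1$. We argue as in the Reid--Tai criterion. Let $g$ be the generator of the inertia group which multiplies a local equation of $\hat E$ by $\xi=\exp(2\pi i/e)$. At a general point of $\mu(\hat E)$, choose coordinates $z_1,z_2$ on $S$ and $z_3,\dots,z_n$ on $F$ with
$$
g^*z_j=\xi^{a_j}z_j,\qquad 0\le a_j<e .
$$
Then $\ord_{\hat E}z_j\equiv a_j \pmod e$, so $A(\hat E)\ge\sum\ord_{\hat E}z_j\ge\sum a_j$. As $g$ acts non-trivially on both factors, $a_1+a_2$ and $a_3+\dots+a_n$ are positive. The latter sum is divisible by $e$, by Claim~3. Thus $A(\hat E)>e$, contradicting \eqref{eq:disc}.

Hence $e=A(\hat E)=1$. So both $h$ and $\mu$ are \'etale at the generic point of $\hat E$. The $G$-invariant projection of $T_V=T_S\oplus T_F$ onto $T_F$ induces a meromorphic idempotent endomorphism of $T_X$. We have just seen that it is regular in codimension one. It is therefore holomorphic, and its image is a subbundle. \qed

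\medskip
We conclude by the usual argument for foliations with compact leaves. Let $Y^c$ be the normalization of the closure in $\Chow(X)$ of the set of general fibers of $f$. Let $U\subset Y^c\times X$ be the support of the universal cycle, so that $U\to X$ is birational. Each cycle of the family is a limit of leaves, so its support is a union of leaves. Being connected and of pure dimension $\dim F$, it is a single leaf. Two cycles through the same point thus have the same support and the same degree, so they coincide. Hence $U\to X$ is finite, and it is an isomorphism by Zariski's Main Theorem. The morphism $X\to Y^c$ is a reduction map, and Theorem~\ref{thm:two} is proved. \qed

\section{Two counterexamples}

The first example disproves the expectation of \cite{BCE02} on $-K_X$.

\begin{theorem}\label{thm:four}
There is a smooth rational projective fourfold $X$ with $-K_X$ nef and $n(-K_X)=3$ which has the following property. If a holomorphic map from $X$ to a complex space is constant on the general fibers of the reduction map, then its image has dimension at most one.
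\end{theorem}

The second shows that the hypothesis of Theorem~\ref{thm:small} cannot be dropped.

\begin{theorem}\label{thm:three}
There are a smooth projective threefold $X$ and a nef line bundle $L$ with $n(L)=2$ such that no reduction map of $L$ is holomorphic on $X$ or on any small modification of $X$.
\end{theorem}

\begin{corollary}
Fix integers $0\le k\le n$, and consider projective manifolds $X$ of dimension $n$.
\begin{enumerate}
\item Every nef anticanonical bundle with $n(-K_X)=k$ has a holomorphic reduction map if and only if $k\le2$ or $k=n$.
\item Every nef line bundle with $n(L)=k$ has a holomorphic reduction map if and only if $k\le1$ or $k=n$.
\end{enumerate}
\end{corollary}

\begin{proof}
The positive statements are Theorem~\ref{thm:two} and Section~\ref{sec:easy}. Let $A$ be an abelian variety of dimension $n-k-1$. For $3\le k<n$, take $X\times\PP^{k-3}\times A$ with $X$ as in Theorem~\ref{thm:four}. For $k=2<n$ in (2), take $X\times A$ and the pull-back of $L$ from Theorem~\ref{thm:three}. A holomorphic reduction map of the product would induce one on a general copy of $X$, by Stein factorization.
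\end{proof}

\subsection{Two lemmas}

\begin{lemma}\label{lem:cycle}
Let $D$ be a cycle of smooth rational curves on a smooth projective surface $S$. Suppose that $\cO_S(D)|_D$ has degree zero on each component and is not torsion. Then every holomorphic map from $S$ to a complex space which is constant on $D$ is constant. Moreover, $D$ is nef and $n(D)=2$.
\end{lemma}

\begin{proof}
A non-zero section of $\cO_S(-kD)|_D$ would vanish nowhere, so there is none for $k\ge1$. A holomorphic function near $D$ which vanishes on $D$ therefore vanishes to infinite order. This proves the first statement. Clearly $D$ is nef and $D\not\equiv0$. If $n(D)=1$, the reduction map would be a non-constant morphism contracting $D$.
\end{proof}

\begin{lemma}\label{lem:blowup}
Let $Y$ and $B$ be projective manifolds. Let $V_i\subset Y$ be smooth divisors and $\Theta_i\subsetneq B$ pairwise disjoint closed submanifolds, finite in number. Let $H$ be an ample divisor on $Y$ such that all $H-V_i$ are semiample. Let $P$ be the blow-up of $Y\times B$ along $\bigcup V_i\times\Theta_i$, and identify $Y\times\Theta_i$ with its strict transform. Then there is a birational morphism $\varphi:P\to Z$ over $B$, with $Z$ normal and projective, which contracts exactly the curves
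$$
C\times\{b\}\subset Y\times\Theta_i\qquad\text{with }(H-V_i)\cdot C=0 .
$$
\end{lemma}

\begin{proof}
Let $G$ be the exceptional divisor and put $N=H-G$. We work locally on $B$, near a point of $\Theta_i=\{w_1=\dots=w_c=0\}$. Let $v$ be the section defining $V_i$. For divisible $m$, the sections in $v^mH^0(m(H-V_i))$ and $w_j^mH^0(mH)$ generate $\cO_P(mN)$. So $N$ is semiample over $B$. Let $\varphi$ be the associated contraction.

Let $C$ be a curve in a fiber over $B$. As sections of $\cO_P(-G)$, the $w_j$ have common zero set $Y\times\Theta_i$. If $C$ does not lie in this set, then $-G\cdot C\ge0$. Moreover $H\cdot C>0$ or $-G\cdot C>0$, so $N\cdot C>0$. On $Y\times\Theta_i$, the divisor $G$ restricts to $V_i\times\Theta_i$, and $N$ restricts to $H-V_i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

We resolve a fiber product over $\PP^1$, in the spirit of Schoen \cite{Sc88}, and then flop twelve surfaces. The base of the reduction map is a specialization of a threefold considered by Lesieutre and Ottem \cite{LO16}.

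\subsubsection{The base}

A general divisor of type $(1,1,1)$ in $(\PP^1)^3$ cuts the three divisors $\{x_i=0\}$ in smooth rational curves $\Gamma_i$, which form a cycle $D$. Choose two points on each $\Gamma_i$, away from the nodes, such that
$$
\cO(1,1,1)|_D\Bigl(-\sum p\Bigr)\in\Pic^0(D)=\CC^*
$$
is not torsion. Let $Y$ be the blow-up of $(\PP^1)^3$ in these six points $p$, with exceptional planes $E_p$. Denote by $V_i$ the strict transform of $\{x_i=0\}$ and by $S$ that of the $(1,1,1)$-divisor. We keep the names $\Gamma_i$ and $D$ for the strict transforms of the curves. Let $h_i$ be the pull-back of $\cO(1)$ from the $i$-th factor, and put
$$
Q=h_1+h_2+h_3-\sum E_p,\qquad V=V_1+V_2+V_3 .
$$
Then $-K_Y=2Q$, and $V+S$ has simple normal crossings. The divisors $V$ and $S$ span a pencil $(S_t)$ in $|Q|$ with base scheme $D$. As $Q\cdot\Gamma_i=0$, the divisor $Q$ is nef.

A general $S_t$ is smooth and $Q|_{S_t}=D$, so Lemma~\ref{lem:cycle} applies to it. Every $Q$-trivial curve lies in a member of the pencil. Hence $n(Q)=3$.

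Consider the lines parallel to the $i$-th axis through the four points $p$ which do not lie on $\Gamma_i$. We call their strict transforms the \emph{$i$-lines}. They are pairwise disjoint and $Q$-trivial. Each $i$-line is a $(-1)$-curve on some $V_k$ with $k\ne i$. It meets $V_i$ transversally in one point, and it is disjoint from $S$ and from the third component of $V$.

On $V_k$ the divisor $Q$ defines a conic bundle $V_k\to\PP^1$, with $\Gamma_k$ as one fiber. For $\{i,j,k\}=\{1,2,3\}$, another fiber is the union of an $i$-line and a $j$-line, one through each of the two points chosen on $\Gamma_k$.

The divisor $H=h_1+h_2+h_3+2Q$ is ample, because $h_1+h_2+h_3+\varepsilon Q$ is ample for small $\varepsilon>0$. We have
$$
H-V_i=h_j+h_k+2Q+\sum_{p\in\Gamma_i}E_p .
$$
This divisor is positive on curves in the planes $E_p$. On any other curve each summand is non-negative, and all of them vanish exactly on the $i$-lines. So $H-V_i$ is nef, and it is big because $h_j\cdot h_k\cdot Q>0$. By the base point free theorem it is semiample.

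\subsubsection{The fiber product}

Let $\rho:R\to\PP^1$ be a rational elliptic surface whose fiber over $0$ is a cycle $\Theta=\Theta_1+\dots+\Theta_6$, whose fiber $R_\infty$ over $\infty$ is smooth, and which has a section $\sigma$ meeting $\Theta_2$. It is obtained from the del Pezzo surface of degree six and a general anticanonical pencil containing the hexagon of lines. We have $-K_R\sim\Theta\sim R_\infty$. On $Y\times R$, consider the pencil spanned by
$$
Z_0=V\times R+Y\times R_\infty,\qquad Z_\infty=S\times R+Y\times\Theta .
$$
The sum $Z_0+Z_\infty$ is reduced and has simple normal crossings.

Blow up the intersection of a component of $Z_0$ with a component of $Z_\infty$. The strict transforms of $Z_0$ and $Z_\infty$ are again linearly equivalent, and their sum has simple normal crossings. The two components become disjoint, and $K+Z_0$ is replaced by its pull-back. We do this for all pairs of components, in the following order:
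\begin{enumerate}
\item the pairs $(V_i\times R,\ Y\times\Theta_{2i-1})$ for $i=1,2,3$;
\item the pairs $(V_i\times R,\ S\times R)$ for $i=1,2,3$;
\item the remaining pairs.
\end{enumerate}
At the end the pencil is base point free. Let $X_0$ be a general member. It is smooth. It is irreducible and rational, because its equation is linear in $x_1$. The projection $\pi:X_0\to Y$ has elliptic general fibers, and adjunction gives
$$
-K_{X_0}=\pi^*Q .
$$
The morphisms from $X_0$ to its images at the intermediate stages are crepant. They are therefore isomorphisms over the smooth loci of these images.

\subsubsection{The flop}

Let $P$ be the ambient space after stage (1), with exceptional divisor $G$, and let $X_1\subset P$ be the image of $X_0$. For an $i$-line $l$, put
$$
\Sigma_l=l\times\Theta_{2i-1}\subset Y\times\Theta_{2i-1}\subset P .
$$
These twelve surfaces are pairwise disjoint. Lemma~\ref{lem:blowup} gives a morphism $\varphi:P\to Z$ which contracts exactly the curves $l\times\{r\}\subset\Sigma_l$.

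Let $l\subset V_k$. The only component of $Z_0$ in $P$ which meets $\Sigma_l$ is $V_k\times R$. As $Z_0+Z_\infty$ has normal crossings, $X_1$ is smooth along $\Sigma_l$, and we can regard $\Sigma_l$ as a surface in $X_0$. It lies in the smooth divisor $W=V_k\times\Theta_{2i-1}$ of $X_1$. We have $K_{X_1}\cdot l=0$ and $K_W\cdot l=-1$, so $W\cdot l=-1$. Since $l$ is a $(-1)$-curve on $V_k$, the normal bundle of $\Sigma_l$ in $X_0$ is $\cO(-1)^{\oplus2}$ on each curve $l\times\{r\}$.

Let $\hat X\to X_0$ be the blow-up of the twelve surfaces. The exceptional divisor over $\Sigma_l$ is the product of $l$ with a ruled surface, and its normal bundle has degree $-1$ on $l$. By \cite{FN71} we can contract the factors $l$. This gives a morphism $\hat X\to X$ onto a compact complex manifold, the standard flop of $X_0$.

To see that $X$ is projective, consider the induced holomorphic map $X\to Z$. Its fibers are the flopped curves and fibers of $X_0\to P$. Let $A$ be ample on $X_0$. For large $m$, the divisor $A-mG$ is negative on all curves $l\times\{r\}\subset\Sigma_l$, and it is ample on the fibers of $X_0\to P$. Its strict transform is thus ample on every fiber of $X\to Z$. Hence $X$ is projective.

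The canonical divisors of $X$ and $X_0$ have the same pull-back to $\hat X$. So $-K_X$ is nef, $\pi:X\dashrightarrow Y$ is a reduction map, and $n(-K_X)=3$.

\subsubsection{Holomorphic maps from $X$}

Let $T\to Y$ be the resolution of the pencil $(S_t)$ given by the blow-ups of stage (2). It is an isomorphism over $Y\setminus D$. The morphism $\tau:T\to\PP^1$ has general fiber $S_t$. Its fiber over $0$ is the union of the strict transforms $V_k'$ of the $V_k$.

Over $R^0=R\setminus(\Theta_1\cup\Theta_3\cup\Theta_5)$, the image of $X_0$ after stage (2) is $T\times_{\PP^1}R^0$, once $\rho$ is suitably rescaled. The section $\sigma$ lies in $R^0$, and $\rho$ is smooth along it. So $T\times_{\PP^1}\sigma\simeq T$ lies in the smooth locus and avoids the surfaces $\Sigma_l$. This yields a morphism $\iota:T\to X$ which is a rational section of $\pi$.

Let $g$ be a holomorphic map from $X$ to a complex space, constant on the general fibers of $\pi$. Put $\psi=g\circ\iota$. By continuity, $g=\psi\circ\pi$ on the part of $\hat X$ above $Y\setminus D$. Each of the twelve lines is the image of a curve contracted by $\hat X\to X$. Hence \emph{$\psi$ contracts all twelve lines}.

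In particular, $\psi$ contracts one fiber of each conic bundle $V_k'\to\PP^1$. By the rigidity lemma it contracts the nearby fibers, and hence all fibers. Let $D_T\subset T$ be the preimage of $D$. The set $D_T\cap\tau^{-1}(0)$ consists of three such fibers, so its image under $\psi$ is finite.

For general $t$ near $0$, the map $\psi$ therefore sends the connected compact curve $D_T\cap\tau^{-1}(t)=D\subset S_t$ into a Stein open set. So $\psi$ contracts this curve, and by Lemma~\ref{lem:cycle} it is constant on $S_t$. It follows that $\psi$ factors through $\tau$, and $g(X)=\psi(T)$ has dimension at most one. \qed

\subsection{Proof of Theorem~\ref{thm:three}}

Here the additional obstruction is a component of a degenerate curve which cannot be contracted algebraically; compare \cite[\S6.7]{BLR90}.

\subsubsection{The construction}

Let $S$ be the blow-up of $\PP^2$ in three very general points on each side of a triangle. Lemma~\ref{lem:cycle} applies to the strict transform $D=\Gamma_1+\Gamma_2+\Gamma_3\in|-K_S|$ of the triangle. Let $\ell$ be the class of a line, and let $e_i$ be an exceptional curve meeting $\Gamma_i$. The divisor $H=\ell+2D$ is ample. The divisor $H-e_i=(\ell-e_i)+2D$ is nef and big, hence semiample, and it has degree zero only on $\Gamma_i$.

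Apply Lemma~\ref{lem:blowup} to the curves $e_i\subset S$ and three disjoint lines $\Theta_i\subset\PP^3$. We obtain a fivefold $P$ and a morphism $\varphi:P\to Z$ which contracts each $\Gamma_i\times\Theta_i$ onto $\Theta_i$.

Near $S\times\Theta_i$, and locally along $\Theta_i$, the manifold $P$ is open in the product of a disc with the total space of $\cO_S(-e_i)^{\oplus2}$. A small neighborhood of the $(-2)$-curve $\Gamma_i\subset S$ is the resolution of an $A_1$-point, and line bundles on it are determined by their degree. So, analytically locally over $Z$, the map $\varphi$ is the product of a disc with
$$
\{(x_1,x_2)\ne0\}/\CC^*\longrightarrow\CC^5/\!/\CC^*,
$$
where $\CC^*$ acts on $(x_1,x_2,u,v_1,v_2)$ with weights $(1,1,-2,-1,-1)$.

It follows that $\bigoplus_{m\ge0}\varphi_*\cO_P(-mH)$ is finitely generated over $\cO_Z$. Its Proj is a projective small modification $P^+$ of $P$, locally given by $\{(u,v_1,v_2)\ne0\}/\CC^*$. The flipped loci $\Pi_i=\{x_1=x_2=0\}$ are $\PP(2,1,1)$-bundles over $\Theta_i$. The singular locus of $P^+$ consists of three curves. The line bundle $\cO_S(D)$ is trivial near each $\Gamma_i$, so it descends to $Z$ and defines a nef line bundle $L$ on $P^+$.

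Let $X\subset P^+$ be the intersection of two very general members of a sufficiently high multiple of a very ample system. It is a smooth threefold, and it meets $\Pi_i$ transversally in a smooth curve $C_i$. Let $\hat X$ be the blow-up of $X$ along the $C_i$. The local description shows that $q:\hat X\to S$ is a morphism and that the exceptional divisors are $G_i=C_i\times\Gamma_i$. The general fiber of $q$ is a complete intersection curve in $\PP^3$. Thus $X\dashrightarrow S$ is a reduction map of $L|_X$, and the nef dimension is two.

The fibers of $P\to S$ form a two-dimensional family of threefolds. Since the degree of the two hypersurfaces is large, they cut all these fibers in curves. So no prime divisor of $X$ maps to a point of $S$.

Let $h$ denote the pull-back of the hyperplane class of $\PP^3$.

\subsubsection*{Claim}
For $\gamma\in\Gamma_i$, the restrictions of $h$ and $G_i$ to $C_i\times\{\gamma\}$ are linearly independent in $\Pic(C_i)\otimes\Q$.

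\subsubsection*{Proof of the claim}
The divisor $2G_i$ restricts to $\det N_{C_i/X}$, which is the restriction of the $\Q$-Cartier class $\det N_{\Pi_i/P^+}$. This class is non-zero on the fibers of $\Pi_i\to\Theta_i$, so it is numerically independent of $h|_{\Pi_i}$.

As there are only countably many combinations to consider, it suffices to show that a line bundle on $\Pi_i$ which is trivial on the very general curve $C_i$ is numerically trivial. This is the classical pencil argument. On a general surface section of $\Pi_i$, a general pencil of curve sections has only reduced and irreducible members, because the degree is large. The bundle is trivial on the generic member, so on the surface it is a multiple of the class of the pencil. Having degree zero, it is trivial there. By the Hodge Index Theorem it is numerically trivial on $\Pi_i$. \qed

\subsubsection{Small modifications of $X$}

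Suppose that a reduction map of $L|_X$ becomes a morphism $X'\to Y'$ on a small modification $X'$, where $X'=X$ is allowed. Every curve in $Y'$ is dominated by a prime divisor of $X$, and this divisor does not map to a point of $S$. So the birational map $Y'\dashrightarrow S$ contracts no curve, and its inverse is a morphism. By Lemma~\ref{lem:cycle}, some $\Gamma_i$ is not contracted by $S\to Y'$.

Over the discrete valuation ring $\cO_{S,\Gamma_i}$, both $\hat X$ and $X'$ are normal projective models of the same curve. Every divisor of $X'$ is a divisor of $\hat X$, while $G_i$ is not a divisor of $X'$. Over this ring, $\hat X\dashrightarrow X'$ is therefore a morphism which contracts $G_i$ to a closed point. Take an ample effective divisor on $X'$ avoiding this point. Its strict transform $A\subset\hat X$ meets the general fiber of $q$, and it is disjoint from $C_i\times\{\gamma\}$ for general $\gamma\in\Gamma_i$.

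By \cite[Theorem~1]{RS06}, restriction to a general member of an ample base point free system is an isomorphism on the class group of a normal projective variety of dimension at least four. Hence $\Pic(X)\simeq\Pic(P)$. This group is generated by $h$, by $\Pic(S)$, and by the exceptional divisors over the $e_j\times\Theta_j$. Consequently
$$
A\sim ah+bG_i+A',
$$
where $A'$ is supported over curves in $S$ other than $\Gamma_i$. Intersecting with a general fiber gives $a>0$. Restricting to $C_i\times\{\gamma\}$ for general $\gamma$ shows that $ah+bG_i$ is trivial on that curve. This contradicts the claim. \qed

\end{document}
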